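\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Smooth curves with two places at infinity]{Non reality and non connectivity of smooth curves with two places at infinity}
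\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of curves in $\Cc^2$ with a given two-component link at infinity can be, up to free parameters, any affine variety over $\Qq$. Consequently a smooth affine plane curve need not be topologically equivalent to a real one, and isotopic smooth curves need not be deformation equivalent. With one place at infinity neither phenomenon occurs.
\end{abstract}

\maketitle

\section{Introduction}

A \defi{curve} is a reduced algebraic curve in $\Cc^2$. Two curves are \defi{topologically equivalent} if a homeomorphism of $\Cc^2$ sends one onto the other. For polynomials we write $f\approx g$ if $g\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$ of $\Cc^2$ and $\Psi$ of $\Cc$. The \defi{link at infinity} of a curve is its intersection with a large sphere; it has one component for each place at infinity. A polynomial is \defi{Morse} if its critical points are non-degenerate and have distinct values.

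Rudolph asked whether every polynomial is topologically equivalent to a real one. Bodin \cite{Bo} showed that $xy(x-y)(y-1)(x-ky)$, with $k^2-k+1=0$, is not. His obstruction comes from the singular fibers, and it disappears when $k$ is moved slightly. This leaves the question open for the generic objects of the theory, smooth curves and Morse polynomials. The smooth curves are governed by Neumann's theorem.

\begin{theorem*}[{\cite[Theorem 1]{Ne}}]
Suppose that $f:\Cc^2\to\Cc$ is a locally trivial fibration over a neighborhood of $c$, with smooth fibers. Then the link at infinity of $f^{-1}(c)$ determines this curve up to proper isotopy.
\end{theorem*}

So one has to know which links occur, and what the space of curves with a given link looks like. For one place at infinity this is the theory of Abhyankar--Moh, Sathaye--Stenerson and Suzuki \cite{AM,SS,Su}. The knots that occur are given by numerical conditions, and the equations in normal form for each knot are parameterized, over $\Qq$, by a product $(\Cc^*)^a\times\Cc^b$ \cite{FS}. Hence a smooth curve with one place at infinity is always topologically equivalent to a curve defined over $\Qq$. We show that this fails as soon as there are two places.

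\begin{theoremA}
There is a Morse polynomial without critical values at infinity, whose fibers have two places at infinity, such that none of its fibers is topologically equivalent to a curve with a real equation.
\end{theoremA}

\section{}

The second question of \cite{Bo} is whether topological equivalence can be realized by a deformation. A \defi{continuous family} of polynomials is a continuous path in the space of polynomials of degree at most some bound; the degree is allowed to jump. A continuous family of curves is given by a continuous family of reduced equations.

\begin{theoremB}
For every $r$ there are $r$ properly isotopic smooth irreducible curves with two places at infinity, no two of which can be joined by a continuous family of curves with constant link at infinity.
\end{theoremB}

Both results follow from a universality theorem. Varieties are reduced but may be reducible. A morphism of varieties over $\Qq$ is a \defi{stable projection} if it is a composition of surjective morphisms, each of which is the projection of a vector bundle restricted to a Zariski open subset. A stable projection is smooth and induces a bijection on connected components. It is also surjective on $K$-points for every subfield $K$ of $\Cc$.

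\begin{theoremC}
Let $X$ be a non-empty affine variety over $\Qq$. There are a link $L$ with two components, a locally closed subvariety $\PP$ of a space of polynomials of bounded degree, defined over $\Qq$, and a stable projection $\pi:\PP\to X$ with the following properties.
\begin{enumerate}
\item A curve $C$ has link at infinity $L$ if and only if an automorphism of $\Cc^2$ sends it to a curve $(f=0)$ with $f\in\PP$. The point $\pi(f)$ depends only on $C$; we denote it by $\pi(C)$. Every curve topologically equivalent to $C$ also has link $L$.
\item The polynomials of $\PP$ have no critical value at infinity, and all their fibers have link $L$. The smooth curves with link $L$ are irreducible and pairwise properly isotopic.
\item Let $K$ be a subfield of $\Cc$. If $C$ is defined over $K$ then $\pi(C)\in X(K)$. Every point of $X(K)$ comes from a smooth curve defined over $K$.
\item Two curves $C,C'$ with link $L$ can be joined by a continuous family of curves with link $L$ if and only if $\pi(C)$ and $\pi(C')$ lie in the same connected component of $X(\Cc)$.
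\end{enumerate}
\end{theoremC}

Non reality and non connectivity are known for singular projective curves, by work of Kharlamov and Kulikov \cite{KK} among others. Vakil \cite{Va} proved that families of projective curves with nodes and cusps can have arbitrary singularities, and he too relies on Mn\"ev's theorem \cite{Mn}. In those constructions the curves have many singular points. In Theorem C they may be smooth, and all the constraints come from two branches at infinity.

\section{}

The method is to make the two branches record a configuration of points in $\Pp^2$. Along a branch whose first characteristic exponents have large denominators, the first approximate roots behave in low degree like independent variables. We let the two branches share these exponents and then separate. The separation is described by the square root of a polynomial in those variables, and some coefficients of this polynomial are the coordinates of our points. Each later characteristic exponent forces the existence of a function with prescribed pole orders at the two places. We choose these orders so that the function exists only if three given points are collinear, or only if they are not.

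\section{Approximate roots}

This section adapts the theory of \cite{AM} to two places. Let $\Ff=\Cc((1/x))$. Its algebraic closure consists of Puiseux series in decreasing powers of $x$, and $\deg$ denotes the largest exponent. We call $\deg(\eta-\eta')$ the \defi{distance} between $\eta$ and $\eta'$. The characteristic exponents of an irreducible element of $\Ff[y]$ are the distances between its distinct roots. The \defi{contact} of two such polynomials is the least distance from a root of one to a root of the other. If $\hat g$ is monic of degree $ne$ in $y$, its $n$-th \defi{approximate root} is the unique monic $g$ with $\deg_y(\hat g-g^n)<(n-1)e$. The coefficients of $g$ are polynomials over $\Qq$ in those of $\hat g$.

Fix integers $2<N<m$ and $M\ge1$, integers $n_1,\dots,n_m\ge2$, and pairs $a_i=(a_i^1,a_i^2)$ of positive rational numbers. Put $\Lambda_0=\Zz$, $\Lambda_N=\Lambda_{N-1}$, and $\Lambda_i=n_i^{-1}\Lambda_{i-1}$ for $i\ne N$. We assume, for $j=1,2$:
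\begin{itemize}
\item[(N1)] $n_N=2$, $a_N^j=M$, and $a_i^1=a_i^2$ for $i<N$;
\item[(N2)] $a_i^j$ generates $\Lambda_i/\Lambda_{i-1}$ for $i\neq N$;
\item[(N3)] $a_{i+1}^j<n_ia_i^j$ for $i<m$;
\item[(N4)] $a_i^j<1$ and $0<n_i(a_i^2-a_i^1)\le M-1$ for $i>N$.
\end{itemize}
Define $\beta_1^j=a_1^j$ and $\beta_{i+1}^j=\beta_i^j-n_ia_i^j+a_{i+1}^j$. This sequence decreases, and $\beta_i^j\equiv a_i^j$ modulo $\Lambda_{i-1}$. For $i\le N$ we omit the superscript. Put $d_i=n_1\cdots n_{i-1}$.

A monic element of $\Ff[y]$ has \defi{type $i$} if its roots have degree at most $\beta_1$ and:
\begin{itemize}
\item for $0\le i<N$, it is irreducible, with characteristic exponents $\beta_1,\dots,\beta_i$;
\item for $i\ge N$, it is the product of two numbered irreducible factors with contact $\beta_N$, and the $j$-th factor has the characteristic exponents $\beta_h^j$ with $h\le i$, $h\ne N$.
\end{itemize}
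The roots of the $j$-th factor are of \defi{kind $j$}. For $i<N$ every root is of both kinds. For $i>N$ the numbering is determined by the polynomial.

Let $g$ have type $i-1$, hence degree $d_i$, and let $\rho$ be a root of kind $j$. For $h<i$, exactly $(n_h-1)n_{h+1}\cdots n_{i-1}$ roots lie at distance $\beta_h^j$ from $\rho$. Summing these distances gives, by induction on $i$,
\begin{equation}\label{eq:der}
\deg g_y(\rho)=a_i^j-\beta_i^j .
\end{equation}
The discs $\Delta_\rho=\{\eta:\deg(\eta-\rho)\le\beta_i^j\}$ are disjoint. On $\Delta_\rho$, the series $g(\eta)$ has the same leading term as $g_y(\rho)(\eta-\rho)$. For $c\in\Ff[y]$ of degree less than $d_i$, put $|c|_j=\deg c(\rho)$. This depends only on the kind $j$ of $\rho$, and it lies in $\Lambda_{i-1}\cup\{-\infty\}$.

\begin{lemma}\label{lem:int}
Suppose $|c|_j\le B^j$ for $j=1,2$, where $|B^1-B^2|\le 2M-2$. If $\rho$ is of kind $j$ and $\eta\in\Delta_\rho$, then $\deg(c(\eta)-c(\rho))<B^j$.
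\end{lemma}

\begin{proof}
By Lagrange's formula $c=\sum_\sigma c(\sigma)L_\sigma$, where $\sigma$ runs over the roots of $g$ and $L_\sigma=g/((y-\sigma)g_y(\sigma))$. The series $L_\rho(\eta)-1$ has negative degree. For $\sigma\ne\rho$ of kind $j$, \eqref{eq:der} gives $\deg L_\sigma(\eta)\le\beta_i^j-\beta_{i-1}^j<0$.

It remains to consider $i>N$ and $\sigma$ of the other kind $j'$. The number $a_i^{j'}-\beta_i^{j'}+\beta_N$ equals $2M$ for $i=N+1$ and increases with $i$. Hence
$$\deg L_\sigma(\eta)\le a_i^j-\beta_N-(a_i^{j'}-\beta_i^{j'})\le a_i^j-2M<2-2M .$$
So $c(\sigma)L_\sigma(\eta)$ has degree less than $B^j$.
\end{proof}

Write $n=n_i$. Suppose that $|A^1-A^2|\le M-1$, and that $c_0,\dots,c_n$ have degree less than $d_i$ and satisfy $|c_k|_j\le A^j-ka_i^j$ for $j=1,2$. Let $\rho$ be of kind $j$ and put $\beta=\beta_i^j$. By (N4), Lemma \ref{lem:int} applies to each $c_k$. Thus, for $\deg T\le0$,
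\begin{equation}\label{eq:disc}
\Big(\sum_k c_kg^k\Big)(\rho+Tx^\beta)=\sum_k c_k(\rho)\big(g_y(\rho)x^\beta\big)^kT^k+(\text{degree}<A^j).
\end{equation}
The error is a polynomial in $T$, so each of its coefficients also has degree less than $A^j$.

\begin{lemma}\label{lem:root}
A monic polynomial $\hat g$ has type $i$ if and only if its $n$-th approximate root $g$ has type $i-1$ and the $g$-adic expansion $\hat g=g^n+\sum_{k\le n-2}c_kg^k$ satisfies
$$|c_k|_j\le(n-k)a_i^j,\qquad |c_0|_j=na_i^j\qquad(j=1,2).$$
Each root of $\hat g$ of kind $j$ is then at distance $\beta_i^j$ from a root of $g$ of kind $j$.
\end{lemma}

\begin{proof}
Note first that, for $0<k\le n-2$, equality in the bound for $c_k$ is excluded by (N2).

Assume the conditions. By \eqref{eq:disc}, the leading part of $\hat g(\rho+Tx^\beta)$ is $x^{na_i^j}(\lambda T^n+\lambda')$ with $\lambda\lambda'\ne0$. So $\hat g$ has $n$ roots in each $\Delta_\rho$, at distance $\beta$ from $\rho$ and from one another. These are all its roots. For $i\ne N$, the exponent $\beta$ has order $n$ modulo $\Lambda_{i-1}$. Hence the roots in the discs of kind $j$ are conjugate, with one new characteristic exponent $\beta$. For $i=N$, a conjugation that fixes $\rho$ fixes $x^\beta$, hence both roots in $\Delta_\rho$. So $\hat g$ has two factors with contact $\beta_N$. In both cases $\hat g$ has type $i$.

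Conversely let $\hat g$ have type $i$. Truncate its roots of kind $j$ to the exponents greater than $\beta_i^j$. The distinct truncations are the roots of a polynomial $g$ of type $i-1$, and each $\Delta_\rho$ contains $n$ roots of $\hat g$. By \eqref{eq:der}, $\hat g$ has degree at most $na_i^j$ on the discs of kind $j$. Expand $\hat g=\sum_{k\le n}c_kg^k$ and let $e$ be the maximum of $|c_k|_j-(n-k)a_i^j$ over $k$ and $j$. Apply \eqref{eq:disc} with $A^j=na_i^j+e$, a kind $j$ that realizes the maximum, and a generic $T\in\Cc$. This gives $e\le0$.

By Lemma \ref{lem:int}, the polynomial $g+c_{n-1}/n$ has exactly one root in each $\Delta_\rho$. That root is fixed by the conjugations that fix $\rho$, so this polynomial has type $i-1$, with the same discs. Replacing $g$ by it lowers the degree in $y$ of $c_{n-1}$; this is the Tschirnhausen transformation of \cite{AM}. After finitely many steps $c_{n-1}=0$, and $g$ is the approximate root. Finally, if $|c_0|_j<na_i^j$, then \eqref{eq:disc} puts the $n$ roots in $\Delta_\rho$ at distance less than $\beta_i^j$ from one another. This contradicts the type of $\hat g$.
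\end{proof}

For $g\in\Cc[x,y]$ of type $i-1$ and $A=(A^1,A^2)$, let $E_g(A)$ be the space of $c\in\Cc[x,y]$ with $\deg_yc<d_i$ and $|c|_j\le A^j$ for $j=1,2$. We call $c$ \defi{exact} if both inequalities are equalities.

\begin{lemma}\label{lem:sum}
Let $i>N$, let $g,\hat g\in\Cc[x,y]$ be as in Lemma \ref{lem:root}, and let $|A^1-A^2|\le M-1$. Then
$$E_{\hat g}(A)=\bigoplus_{0\le k<n}E_g(A-ka_i)\,g^k .$$
If $A^1,A^2\in\Lambda_{i-1}$, an element is exact if and only if its component with $k=0$ is exact.
\end{lemma}

\begin{proof}
Let $h=\sum_{k<n}c_kg^k\ne0$, and let $e$ be the maximum of $|c_k|_j+ka_i^j-A^j$. Apply \eqref{eq:disc}, with $A^j+e$ in place of $A^j$, at a root of $\hat g$. There $\deg T=0$, so the terms of the right-hand sum have degrees $|c_k|_j+ka_i^j$. These are distinct modulo $\Lambda_{i-1}$, and only $k=0$ gives an element of $\Lambda_{i-1}$. So the terms do not cancel, and both assertions follow.
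\end{proof}

\section{Universality}

We use Mn\"ev's theorem in the following form.

\begin{theorem*}[{\cite[Th\'eor\`eme 1.14]{La}, see also \cite[\S5]{Ca}}]
Let $X$ be a non-empty affine variety over $\Qq$. There are an integer $\nu\ge4$ and a set $\B$ of three-element subsets of $\{1,\dots,\nu\}$ with the following property. Let $\CC$ be the variety of $\nu$-tuples of distinct points of $\Pp^2$ whose first four points are the standard frame and whose non-collinear triples are exactly those of $\B$. Then $\CC$ is isomorphic over $\Qq$ to an open subset of some $X\times\Aa^k$ that projects onto $X$.
\end{theorem*}

Let $\RR$ be the variety of $\xi=(\xi_1,\dots,\xi_\nu)\in(\Cc^3)^\nu$ whose independent triples are exactly those of $\B$. Any two of these vectors are independent, and $\RR\cong\CC\times\GL_3\times(\Cc^*)^{\nu-1}$ over $\Qq$.

We now choose the numerical data. Take $N=2\nu+4$ variables
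$$t,\ u_1,\dots,u_\nu,\ v_1,\dots,v_\nu,\ s_1,s_2,s_3,$$
numbered from $0$ to $N-1$ in this order. Let $I$ be a three-element subset of $\{1,\dots,\nu\}$, let $l=1,2,3$, and let $M$ be an integer to be fixed below. Put
$$p_\alpha=\frac{t^\alpha u_\alpha}{v_\alpha},\qquad
q_{I,\alpha}=p_\alpha\prod_{\alpha'\in I}v_{\alpha'}\quad(\alpha\in I),\qquad
r_{\alpha,l}=\frac{t^{M-1}u_1\cdots u_\nu\, s_l}{p_\alpha}.$$

Define a \defi{coarse weight} $\omega$ by
$$\omega(t)=1,\qquad 1<\omega(u_\alpha)<2,\qquad \omega(v_\alpha)=\omega(u_\alpha)+\alpha+\theta,\qquad \omega(s_l)=\theta',$$
where $\theta>0$, $\theta'>4$, and the numbers $1,\omega(u_1),\dots,\omega(u_\nu),\theta,\theta'$ are linearly independent over $\Qq$. The numbers $\chi_I=\omega(q_{I,\alpha})>0$ and $\varphi=\omega(r_{\alpha,l})-M>3$ do not depend on $\alpha$, $l$ or $M$. Fix
$$M>\nu+3+\varphi+\max_I\chi_I .$$

Two Laurent monomials have the same coarse weight if and only if their ratio is $\prod p_\alpha^{k_\alpha}\prod s_l^{e_l}$ with $\sum k_\alpha=\sum e_l=0$. Looking at the exponents of the $u_\alpha,v_\alpha,s_l$, we obtain:
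\begin{itemize}
\item[$(*)$] the monomials of coarse weight $M$, $\chi_I$ and $M+\varphi$ are respectively $t^M$, the $q_{I,\alpha}$, and the $r_{\alpha,l}$.
\end{itemize}

The \defi{tests} are a symbol $0$, the pairs $(I,1),(I,2),(I,3)$ for $I\in\B$, and the pairs $(I,4)$ for $I\notin\B$. Number them from $N+1$ to $m$, beginning with the test $0$. Choose distinct primes $n_{N+1},\dots,n_m$ greater than $2M$.

Next choose a \defi{weight} $\wt$ close to $\omega$. We put $\wt t=1$, and for $0<i<N$ the $i$-th variable gets a non-integral weight $a_i=k_i/n_i>1$. Here $n_1,\dots,n_{N-1}$ are further distinct primes greater than $2M$. We require:
\begin{itemize}
\item[(W1)] $k_i\equiv n_i$ modulo $n_{N+1}\cdots n_m$;
\item[(W2)] $\wt s_1>\wt s_2>\wt s_3$, and $\wt(s_1/s_3)<\wt(p_{\alpha+1}/p_\alpha)$ for all $\alpha<\nu$;
\item[(W3)] $a_1<2$; for monomials $\mu,\mu'$ of weight at most $2M$, the inequality $\omega(\mu)<\omega(\mu')$ implies $\wt\mu<\wt\mu'$; and \eqref{eq:tests} below holds.
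\end{itemize}
The open set defined by (W2) has $\omega$ in its closure. Given (W2), condition (W3) holds near $\omega$. The fractions allowed by (W1) become dense as the $n_i$ grow. So such a weight exists.

The weight of a polynomial is the largest weight of its monomials. A monomial of weight at most $2M$ has exponent less than $n_i$ in the $i$-th variable, for $0<i<N$. Hence such monomials have distinct weights.

Let $q_I=q_{I,\max I}$, the heaviest of the $q_{I,\alpha}$. The heaviest $r_{\alpha,l}$ is $r_{1,1}$. The product $q_{I,\alpha}r_{\alpha',l}$ has degree $M-1+\alpha-\alpha'$ in $t$. For $\alpha=\alpha'$ it does not depend on $\alpha$, and we call it $\mu_{I,l}$. The products with $\alpha<\alpha'$ are pairwise distinct, and we call $\mu_{I,4}$ the heaviest of them. By (W2),
$$\wt\mu_{I,1}>\wt\mu_{I,2}>\wt\mu_{I,3}>\wt\mu_{I,4}.$$

Put $\varphi_0=\wt r_{1,1}-M$. To the test number $i$ we attach the pair
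$$A_{N+1}=(\varphi_0,M),\qquad A_i=(\wt\mu_{I,l}-M,\ \wt q_I+M)\ \text{ for the test }(I,l).$$
The inequalities required in (W3) are, for all $i,h>N$,
\begin{equation}\label{eq:tests}
\begin{gathered}
3<A_i^1<M-2,\qquad M\le A_i^2<2M,\\
0\le (A_i^2-A_i^1)-(M-\varphi_0)<1/n_h .
\end{gathered}
\end{equation}

Finally put $n_N=2$, $a_N=M$, and $a_i=A_i/n_i$ for $i>N$. Each $A_i^j$ is the weight of a Laurent monomial of total degree between $1$ and $2M$. By (W1) it is congruent to this degree modulo $n_i$, so it is prime to $n_i$. This gives (N2) for $i>N$. The remaining conditions in (N1)--(N4) follow directly from our choices.

We define $\PP$ as the set of polynomials of $\Cc[x,y]$ of type $m$.

\section{}

We now parameterize $\PP$. For $f\in\PP$ put $g_{m+1}=f$, and let $g_i\in\Cc[x,y]$ be the $n_i$-th approximate root of $g_{i+1}$. By Lemma \ref{lem:root}, giving $f$ amounts to choosing $g_1,g_2,\dots$ in turn, subject to the conditions of that lemma.

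Put $g_0=x$ and let $i\le N$. The monomials in $g_0,\dots,g_{i-1}$ with exponent less than $n_h$ in $g_h$, for $h\ge1$, form a basis of the polynomials of degree less than $d_i$ in $y$. Identify $g_0,\dots,g_{N-1}$ with the variables $t,u_1,\dots,s_3$. On the roots of $g_i,g_{i+1},\dots$ the degree of a basis monomial is its weight, by Lemma \ref{lem:root}, and these weights are distinct. So $|c|_j=\wt c$.

It follows that $g_1$ is $y$ plus any affine function of $x$. For $i<N$, the expansion of $g_{i+1}$ involves a fixed finite set of monomials, and the only condition is that $x^{k_i}$ occurs in $c_0$. Thus $z=g_N$ ranges over a variety $\PP_0$ that is the product of a torus and an affine space.

Next, $g_{N+1}=z^2-D$, where $D$ is any polynomial in the variables with leading monomial $t^{2M}$. Numbering the two factors of $g_{N+1}$ amounts to choosing a square root $\epsilon$ of the coefficient of $t^{2M}$: we declare that $z=\epsilon x^M+\cdots$ on the roots of kind $1$. Taking the approximate square root with respect to $t$, we can write uniquely
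$$D=\epsilon^2(V^2+U).$$
Here $V$ has leading monomial $t^M$, while $\wt U<2M$ and $\deg_tU<M$. Put $w=z-\epsilon V$. On the roots of $g_{N+1}$ we have $w(z+\epsilon V)=\epsilon^2U$, so
$$|w|_1=\wt U-M<M,\qquad |w|_2=M .$$
Write $E(A)$ for $E_{g_{N+1}}(A)$. Every polynomial of degree less than $d_{N+1}$ in $y$ is uniquely $Qw+P$, with $Q,P$ of degree less than $d_N$ in $y$.

\begin{lemma}\label{lem:zero}
Let $A^1<M$ and $A^2<2M$.
\begin{enumerate}
\item If $Qw+P\in E(A)$ then $\wt Q\le A^2-M$. In particular $E(A)=0$ if $A^2<0$.
\item $E(A_{N+1})$ has an exact element if and only if the leading monomial of $U$ is $r_{1,1}$. The exact elements are then those with $Q\ne0$.
\item If the leading monomial of $U$ is $r_{1,1}$ and $A^2-A^1\le M-\varphi_0$, then
$$E(A)=\{Qw+P:\ \wt Q\le A^2-M,\ \wt P\le\min(A^1,A^2)\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\wt Q+M>A^2$; then $Q\neq0$. The bound on the roots of kind $2$ forces $\wt P=\wt Q+M$. Then $|Qw+P|_1=\wt P\ge M>A^1$, a contradiction. If $A^2<0$ we get $Q=0$, and then $P=0$.

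(2) An exact element must have $Q\in\Cc^*$. Neither $r_{1,1}$ nor a monomial of $U$ is divisible by $t^M$, so neither $\varphi_0$ nor $\wt U-M$ is the weight of a monomial. Therefore $|Qw+P|_1=\max(\wt U-M,\wt P)$, and this equals $\varphi_0$ exactly when $\wt U=\wt r_{1,1}$ and $\wt P\le\varphi_0$.

(3) If $\wt Q\le A^2-M$, the hypothesis shows that $Qw\in E(A)$. So the only remaining condition is $P\in E(A)$.
\end{proof}

Assume from now on that the leading monomial of $U$ is $r_{1,1}$. By $(*)$,
$$U=\sum_{\alpha,l}\xi_{\alpha,l}\,r_{\alpha,l}+(\text{lower coarse weight}).$$
This defines vectors $\xi_1,\dots,\xi_\nu\in\Cc^3$. For a polynomial $Q$ in the variables, write $QU=SV+R$ for the Euclidean division with respect to $t$.

\begin{lemma}\label{lem:test}
Let $A$ be the pair attached to the test $(I,l)$. Then $E(A)$ consists of the $Qw+P$ with
$$Q=\sum_{\alpha\in I}\lambda_\alpha q_{I,\alpha}+Q',\qquad P=-\epsilon S/2+P',$$
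where $Q'$ has coarse weight less than $\chi_I$, $\wt P'\le A^1$, and the first $l-1$ coordinates of $\sum\lambda_\alpha\xi_\alpha$ vanish.

Such an element is exact if and only if $\lambda_{\max I}\ne0$ and $\mu_{I,l}$ occurs in $R$. For $l\le3$ the coefficient of $\mu_{I,l}$ in $R$ is the $l$-th coordinate of $\sum\lambda_\alpha\xi_\alpha$. The coefficient of $\mu_{I,4}=q_{I,\alpha}r_{\alpha',l'}$ is $\lambda_\alpha\xi_{\alpha',l'}$.
\end{lemma}

\begin{proof}
Let $c=Qw+P$. If $c\in E(A)$, then $\wt Q\le\wt q_I$ by Lemma \ref{lem:zero}, and then $\wt P\le\wt q_I+\varphi_0<M$. The elements in the statement also satisfy these two bounds, so we may assume them. They imply $|c|_2\le A^2$, with equality exactly when $\wt Q=\wt q_I$. By $(*)$, $Q$ has the stated form.

On the roots of kind $1$, with $P'=P+\epsilon S/2$, we have
$$(z+\epsilon V)\,c=\epsilon^2QU+2\epsilon PV+Pw=\epsilon^2R+2\epsilon P'V+Pw .$$
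The factor $z+\epsilon V$ has degree $M$. The term $Pw$ has degree at most $\wt q_I+2\varphi_0$, which is less than $\wt\mu_{I,l}$ by \eqref{eq:tests}. The leading monomial of $P'V$ is divisible by $t^M$, whereas $\mu_{I,l}$ and the monomials of $R$ are not. So $|c|_1\le A^1$ if and only if $\wt P'\le A^1$ and $\wt R\le\wt\mu_{I,l}$. Equality then holds if and only if $\mu_{I,l}$ occurs in $R$.

By $(*)$, $V-t^M$ has coarse weight less than $M$. So the part of $R$ of coarse weight $\chi_I+M+\varphi$ is obtained from that of $QU$ by deleting the multiples of $t^M$. It equals
$$\sum_{l'=1}^3\Big(\sum_{\alpha\in I}\lambda_\alpha\xi_{\alpha,l'}\Big)\mu_{I,l'}+\sum_{\alpha\in I,\ \alpha<\alpha'}\ \sum_{l'=1}^3\lambda_\alpha\xi_{\alpha',l'}\,q_{I,\alpha}r_{\alpha',l'} .$$
The lemma follows.
\end{proof}

The existence of an exact element for a given test thus depends only on $\xi$. Let $\RR^\circ$ be the set of $\xi$ with $\xi_{1,1}\ne0$ for which one exists for every test.

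\begin{lemma}\label{lem:open}
The set $\RR^\circ$ is a Zariski open subset of $\RR$, defined over $\Qq$, and it meets every orbit of $\GL_3$ in $\RR$.
\end{lemma}

\begin{proof}
Let $\xi\in\RR^\circ$. For $I\in\B$, the three tests give vectors in the span of the $\xi_\alpha$, $\alpha\in I$, whose first non-zero coordinates are in positions $1,2,3$. So this triple is independent. For $I\notin\B$, the test gives a non-trivial relation. Hence $\xi\in\RR$.

Over $\RR$, the vectors $\lambda$ allowed by Lemma \ref{lem:test} form a vector bundle, of rank $4-l$ for $l\le3$ and of rank $1$ for $l=4$. An exact element exists when neither of two given linear forms vanishes on the fiber. This is an open condition.

Finally, apply a generic element of $\GL_3$ to a point of $\RR$. All the $\xi_{\alpha,l}$ become non-zero. For $I\in\B$, the third vector of the standard basis has non-zero coefficients in the basis $(\xi_\alpha)_{\alpha\in I}$. For $I\notin\B$, the relation has non-zero coefficients, because any two of the vectors are independent. So all the conditions hold.
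\end{proof}

Let $H$ be the group of automorphisms $(x,y)\mapsto(ax+b,\ cy+dx+e)$ with $ac\ne0$. It acts on $\PP$ by substitution, followed by division by the leading coefficient in $y$. Indeed these substitutions preserve distances between roots.

\begin{lemma}\label{lem:par}
The set $\PP$ is locally closed and defined over $\Qq$. The map $\pi:\PP\to\RR^\circ\to\CC\to X$ given by $f\mapsto\xi$ is an $H$-invariant stable projection. Adding a polynomial of degree at most $1$ to $f$ preserves $\PP$ and $\pi(f)$.
\end{lemma}

\begin{proof}
Consider the pairs $A$ with $A^1\le M-2$ and $A^2-A^1\le M-1$. This region contains the $A_i$, and it is stable under subtraction of the $a_h$, $h>N$. We claim that the decomposition of Lemma \ref{lem:sum} holds throughout the region. If $A^2\ge-1$, that lemma applies. If $A^2<-1$, both sides are zero: by Lemmas \ref{lem:zero}(1) and \ref{lem:sum} and induction on $i$, we have $E_{g_i}(M-2,-1)=0$ for all $i>N$.

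Therefore, for $i>N$, the conditions of Lemma \ref{lem:root} say that
$$g_{i+1}=g_i^{n_i}+\sum_\kappa c_{i,\kappa}\,g_{N+1}^{\kappa_{N+1}}\cdots g_i^{\kappa_i},\qquad c_{i,\kappa}\in E\Big(A_i-\sum_h\kappa_ha_h\Big),$$
with $c_{i,0}$ exact. Here $0\le\kappa_h<n_h$ for $N<h<i$, and $0\le\kappa_i\le n_i-2$. Such a choice is possible if and only if $U$ has leading monomial $r_{1,1}$ and $\xi\in\RR^\circ$. The quadruples $(z,\epsilon,V,U)$ with this property form a variety
$$\YY\cong\PP_0\times\Cc^*\times\RR^\circ\times\Aa^k .$$

By \eqref{eq:tests} we have $a_h^2-a_h^1>1/n_h$. So for $\kappa\ne0$ the space containing $c_{i,\kappa}$ is described by Lemma \ref{lem:zero}(3), as is $E(A_{N+1})$. The other spaces $E(A_i)$ are described by Lemma \ref{lem:test}. In every case these spaces form a vector bundle over $\YY$, defined over $\Qq$, and exactness is an open condition. Thus $\PP$ is the bijective image, under a morphism, of an open subset of a vector bundle over $\YY$. This open subset projects onto $\YY$.

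All the parameters are recovered from $f$ by rational functions over $\Qq$ that are defined at every point of $\PP$. This is clear for the approximate roots and for $\epsilon^2,V,U$. Next, $c_{N+1,0}=Qz-\epsilon QV+P$ with $Q\in\Cc^*$ and $\wt P<M$, so $-\epsilon$ is the ratio of its coefficients of $t^M$ and of $z$. The other parameters are then coefficients of expansions. Hence our morphism is an isomorphism onto a locally closed subvariety. With Lemma \ref{lem:open}, this shows that $\pi$ is a stable projection.

An element of $H$ replaces each $g_i$, $i\ge1$, by a multiple of its transform. So its effect on $D$ is to rescale the variables and translate $t$, up to a constant factor. This multiplies each $\xi_{\alpha,l}$ by a factor depending on $\alpha$ and a factor depending on $l$, so the point of $\CC$ is unchanged.

A polynomial of degree at most $1$ has degree at most $a_1<A_m^j$ on the roots of $g_m$. Adding it to $f$ changes only $c_0$ in the last expansion, and $c_0$ remains exact.
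\end{proof}

\section{Links at infinity}

We recall some facts from \cite[Appendix to Chapter I]{EN} and \cite{Ne}. Consider a branch at infinity on which $x\to\infty$. Let $\beta'_1>\beta'_2>\cdots$ be its characteristic exponents, and let $n'_1,n'_2,\dots$ be the factors by which they increase the common denominator. Its knot is the iterated torus knot with cabling pairs $(n'_i,b_i)$, where
\begin{equation}\label{eq:cable}
b_1=n'_1\beta'_1,\qquad b_{i+1}=n'_in'_{i+1}b_i-n'_1\cdots n'_{i+1}(\beta'_i-\beta'_{i+1}).
\end{equation}
The linking number of two such branches is the sum of the distances between a root of the first and a root of the second, over all pairs of roots. Their link is determined by their characteristic exponents and their contact. In particular all the curves $(f=0)$, $f\in\PP$, have the same link at infinity. We call it $L=K_1\cup K_2$.

A non-trivial iterated torus knot is prime. It determines its cabling pairs, apart from initial pairs that give the unknot and the interchange of the two parameters of the first torus knot \cite{Sc}. Two prime knots with isomorphic groups are equal up to mirror image \cite{Wh,GL}.

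Put $d=d_{m+1}$, $e=d/2$ and $n'=n_{N+1}\cdots n_m$. Two branches with our characteristic exponents and with contact $\kappa$ have linking number
$$\ell(\kappa)=e\sum_{\eta}\max\big(\kappa,\deg(\eta_0-\eta)\big),$$
where $\eta$ runs over the conjugates of a root $\eta_0$ of the second branch. This function is strictly increasing. By \eqref{eq:der}, the linking number of $L$ is $\ell=\ell(\beta_N)=en'M$. Also $\ell<a_1e^2$, since every term of the sum is at most $\beta_1=a_1$ and some are smaller.

A \defi{coordinate} is a component of an automorphism of $\Cc^2$. We say that $(x,y)$ is \defi{adapted} to a branch if $x\to\infty$ on it and $\deg y=a_1$.

\begin{lemma}\label{lem:coord}
On a branch to which $(x,y)$ is adapted, a coordinate $v$ has degree $\max(\deg_xv,\ a_1\deg_yv)$. This number is at least the total degree of $v$. It is less than $a_1$ only for $v\in\langle1,x\rangle$, and at most $a_1$ only for $v\in\langle1,x,y\rangle$.
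\end{lemma}

\begin{proof}
Let $p=\deg_xv$ and $q=\deg_yv$. If $pq=0$ then $v$ is affine. Otherwise, by a standard consequence of Jung's theorem \cite{vdE}, $v$ contains $x^p$ and $y^q$, its support lies in the triangle with vertices $(0,0),(p,0),(0,q)$, and one of $p,q$ divides the other. As $1<a_1<2$, we have $p\ne a_1q$. So one of $x^p,y^q$ dominates all the other monomials on the branch.
\end{proof}

\begin{lemma}\label{lem:top}
Let $C$ be topologically equivalent to a curve with link $L$. Then in suitable coordinates $C$ has an equation $f\in\PP$. These coordinates are unique up to $H$. If $C$ is defined over $K$, they can be chosen over $K$.
\end{lemma}

\begin{proof}
Outside a large ball a curve is a union of annuli, one for each place. The fundamental group at infinity of the complement of one annulus is the group of its knot. The class of another annulus in the abelianization is the linking number, up to sign. These data are preserved by homeomorphisms of $\Cc^2$.

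So, in any coordinates, $C$ has two branches $\gamma_1,\gamma_2$ with linking number $\pm\ell$, and the knot of $\gamma_j$ is $K_j$ or its mirror image. By \eqref{eq:cable}, the knot of any branch satisfies $b_{i+1}<n'_in'_{i+1}b_i$. The knot $K_j$ has at least two non-trivial pairs, so its mirror image violates this inequality. Hence the knot of $\gamma_j$ is $K_j$.

Fix $j$ and let $p,q$ be the pole orders of $x,y$ on $\gamma_j$. As long as both are positive and one divides the other, we lower one of them by a triangular automorphism, as in \cite{NW}. After a possible interchange of $x$ and $y$, we end with $q\le0<p$, or with $0<p<q$ and $p\nmid q$. In the first case all the $b_i$ are negative, which is impossible for $K_j$. In the second case $q/p$ is the first characteristic exponent and $2\le n'_1<b_1$. So the cabling pairs are exactly those of $K_j$. By \eqref{eq:cable}, the coordinates are adapted to $\gamma_j$, and $\gamma_j$ has the prescribed characteristic exponents. Lemma \ref{lem:coord} now shows that, in every system of coordinates, one of the two has a pole of order at least $a_1e$ on $\gamma_j$.

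Use coordinates adapted to $\gamma_1$, and let $p,q$ be the pole orders on $\gamma_2$. If $x$ is bounded on $\gamma_2$, the two knots lie in complementary solid tori, and their linking number is $eq$. If $x\to\infty$ on $\gamma_2$ and no root of $\gamma_2$ has the same leading term as a root of $\gamma_1$, the linking number is $e\max(a_1p,q)$. In both cases it is at least $a_1e^2>\ell$, which is impossible. So the coordinates are also adapted to $\gamma_2$, and both branches have the prescribed characteristic exponents.

Let $\kappa$ be their contact. The exponent $\beta_{N+1}^2$ occurs in the roots of $\gamma_2$. It does not occur in those of $\gamma_1$, because it is not in $\Lambda_{N-1}$ and it exceeds $\beta_{N+1}^1$. Hence $\kappa\ge\beta_{N+1}^2>\beta_N-2M$. If $\kappa\le\beta_N$, then
$$\ell(\kappa)=\ell-en'(\beta_N-\kappa)>-\ell .$$
So $\ell(\kappa)=\ell$ in all cases, and $\kappa=\beta_N$. Since $x\to\infty$ on both branches, the equation of $C$ can be made monic in $y$. It has type $m$.

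The pole orders of such coordinates on $\gamma_1$ are $e$ and $a_1e$. So Lemma \ref{lem:coord} shows that the spaces $\langle1,x\rangle\subset\langle1,x,y\rangle$ depend only on $C$. This is the uniqueness up to $H$. The set $\PP$ is stable under $\Aut(\Cc/K)$. So if $C$ is defined over $K$, these two spaces are stable under $\Aut(\Cc/K)$ and have bases defined over $K$.
\end{proof}

By Lemmas \ref{lem:par} and \ref{lem:top}, $\pi(C)$ is well defined. The next lemma deals with families whose degree jumps. The fact about limits of coordinates that appears in its proof is due to Furter \cite{Fu}.

\begin{lemma}\label{lem:cont}
Let $f_k\to f$ be reduced polynomials of degree at most $\delta$, defining curves $C_k$ and $C$ with link $L$. Then $\pi(C_k)\to\pi(C)$.
\end{lemma}

\begin{proof}
After a fixed change of coordinates, which changes $\delta$, we may assume $f\in\PP$. Let $(x_k,y_k)$ be coordinates for $C_k$ as in Lemma \ref{lem:top}. The poles of $x$ and $y$ on $C_k$ have order at most $\delta$. By Lemma \ref{lem:coord}, $x$ and $y$ have degree at most $\delta$ in $x_k,y_k$. A plane automorphism has the same degree as its inverse, so $x_k,y_k$ have degree at most $\delta$ in $x,y$.

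Let $F'\subset F''$ be a limit of the flags $\langle1,x_k\rangle\subset\langle1,x_k,y_k\rangle$ along a subsequence. Let $h\in F''$ be non-constant, and write $h=\lim h_k$ with $h_k\in\langle1,x_k,y_k\rangle$. The derivation $\Jac(h_k,\cdot)$ has constant coefficients in $(x_k,y_k)$, so its $(\delta+1)$-st power kills $x$ and $y$. In the limit, $\Jac(h,\cdot)$ is a non-zero locally nilpotent derivation that kills $h$. By Rentschler's theorem \cite{Re}, $h=R(v)$ for a coordinate $v$ and a polynomial $R$.

Let $|v|\ge1$ be the degree given by Lemma \ref{lem:coord}. Every $f-c$ lies in $\PP$. Counting the poles of $h$, we see that for generic $c,c'$ the system $f=c$, $h=c'$ has $d\,|v|\deg R$ simple solutions. They persist for the system $f_k=c$, $h_k=c'$. By the same count, that system has at most $a_1d$ solutions, and at most $d$ if $h_k\in\langle1,x_k\rangle$. As $a_1<2$, we get $\deg R=1$. Lemma \ref{lem:coord} then gives $F''=\langle1,x,y\rangle$ and $F'=\langle1,x\rangle$.

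So the whole sequence of flags converges. Using $H$, we may arrange that $(x_k,y_k)\to(x,y)$. The inverse automorphisms have bounded degree, so they also converge to the identity. The monic equations of the $C_k$ in the coordinates $(x_k,y_k)$ therefore converge to $f$ in $\PP$, and $\pi$ is continuous on $\PP$.
\end{proof}

\section{}

We prove Theorem C. Part (1) follows from Lemmas \ref{lem:par} and \ref{lem:top}.

Let $f\in\PP$. Since $f-c\in\PP$ for every $c$, the fibers of $f$ are equisingular at infinity and have link $L$. So $f$ has no critical value at infinity, and it is a fibration near each smooth fiber \cite{HL}. By (1) and Neumann's theorem, all smooth curves with link $L$ are properly isotopic. If $f$ is reducible, its two factors have a resultant of degree $\ell>0$ in $x$. They then meet, and $(f=0)$ is singular. This proves (2).

If $C$ is defined over $K$, Lemma \ref{lem:top} gives an equation in $\PP(K)$, so $\pi(C)\in X(K)$. Conversely, a point of $X(K)$ lifts to some $f\in\PP(K)$. The curve $(f=c)$ has the same image under $\pi$, and it is smooth for almost all $c\in\Qq$. This proves (3).

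By Lemma \ref{lem:cont}, $\pi$ is continuous along continuous families of curves with link $L$. Conversely, the preimage in $\PP$ of a connected component of $X(\Cc)$ is path connected. By Jung's theorem, every automorphism of $\Cc^2$ is joined to the identity by a path of automorphisms of bounded degree. This proves (4). \qed

\section{Non reality}

Theorem A is the case $F=\Qq(\sqrt{-1})$ of the following statement.

\begin{theoremA}
Let $F\subset\Cc$ be a number field. There is a Morse polynomial $f\in F[x,y]$, without critical values at infinity and with two places at infinity on each fiber, such that the following holds. If a curve defined over $K\subset\Cc$ is topologically equivalent to a fiber of $f$, then $K$ contains a conjugate of $F$. The same conclusion holds if $g\approx f$ for some $g\in K[x,y]$.
\end{theoremA}

\begin{proof}
Apply Theorem C to $X=\Spec F$, and take $f\in\PP(F)$. By Lemma \ref{lem:par} we may add a generic linear form with rational coefficients, which makes $f$ Morse. A curve over $K$ that is topologically equivalent to a fiber of $f$ has link $L$. So $X(K)$ is not empty, which means that $F$ embeds in $K$. If $g\approx f$, apply this to the curve $g^{-1}(0)$.
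\end{proof}

\section{Non connectivity}

We prove Theorem B together with its version for polynomials.

\begin{theoremB}
Let $F\subset\Cc$ be a number field of degree $r$. There is a smooth irreducible curve over $F$, with two places at infinity, whose $r$ conjugates are properly isotopic, although no two of them can be joined by a continuous family of curves with constant link at infinity.

There are also two topologically equivalent Morse polynomials, without critical values at infinity, that cannot be joined by a continuous family of topologically equivalent polynomials.
\end{theoremB}

\begin{proof}
Take $X=\Spec F$ and $f\in\PP(F)$ with $(f=0)$ smooth. As $\pi$ is defined over $\Qq$, the conjugates of $f$ lie over the $r$ distinct points of $X(\Cc)$. The first assertion follows from parts (2) and (4) of Theorem C.

Now let $F=\Qq(\sqrt{-1})$ and let $f$ be Morse. Complex conjugation in the source and the target shows that $\bar f\approx f$. Suppose that a continuous family $(f_\tau)$ joins $f$ to $\bar f$, with $f_\tau\approx f$ for all $\tau$. The multiplicity of a component of a fiber is the winding number along a meridian, so it is a topological invariant. Hence each $f_\tau$ is reduced. By part (1) of Theorem C, the curves $(f_\tau=0)$ all have link $L$. This contradicts part (4), since $\pi(f)\ne\pi(\bar f)$.
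\end{proof}

\section{}

Since $F$ is arbitrary, the absolute Galois group of $\Qq$ acts faithfully on the deformation classes of smooth curves with two places at infinity. The degrees of our examples are very large, and we have not tried to reduce them. We do not know whether all the Morse polynomials in $\PP$ are topologically equivalent to one another. The second part of Theorem B uses only a conjugate pair, for which $\Psi$ reverses orientation.

\end{document}
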